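# Capacity and stability threshold of vortex modes in repulsive Bose-Einstein condensates with spatially confined spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a Gaussian spot of spin-orbit (SO) coupling, of strength $\lambda_0$ and size $D$, holds excited semi-vortices (SVs) and mixed modes (MMs) in a uniformly repulsive condensate. Here their existence and stability are established analytically. For any fixed repulsion, the largest trapped SV charge is $\lfloor\sqrt{2/e}\,\lambda_0D-(1+\sqrt2)/2+o(1)\rfloor$ as $\lambda_0D\to\infty$. Charges proportional to $\lambda_0D$ are linearly stable up to $\kappa_s\lambda_0D$, where $\kappa_s\approx0.555$ is given by an explicit equation. The constant is optimal: beyond it, a radiative instability occurs at weak repulsion for all $D$ outside a discrete set, although its growth rate is exponentially small. Moreover, SVs of every charge, and MMs of every charge in the Manakov case, are spectrally stable when the spot is wide and the repulsion is weak.

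## I. Introduction

Spin-orbit (SO) coupling can stabilize two-dimensional solitons in attractive Bose-Einstein condensates. The solitons take the form of semi-vortices (SVs) and mixed modes (MMs) [1]. Their excited states, which carry an additional topological charge $S$, are unstable in the simplest setting.

Several remedies have been found numerically. Spatially growing repulsion stabilizes charges up to $S=5$ [2], and opposite self-interactions in the two components stabilize them at least up to $S=6$ [3]. With a harmonic trap and a gradient magnetic field, an arbitrarily high charge can be made the linear ground state [4]. On the rigorous side, Inui [5] constructed SVs of every charge for uniform SO coupling and attraction, leaving their stability open.

A spatially confined SO coupling [6] needs no external potential. Chen et al. [7] found that it traps excited SVs and MMs against uniform repulsion. They reported stable charges of 5 and above, and computed the minimum size $D_{\min}$ and the capacity $S_{\max}$ for selected parameters. Simulations cannot decide whether the stable charges are unbounded, and they can miss slow instabilities.

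This paper has three aims. The first is the asymptotic law for $S_{\max}$ and $D_{\min}$ (Theorem 1). The second is a proof of stability for unbounded charges at any fixed repulsion, and for every charge at weak repulsion (Theorems 2 and 3). The third is to show that stability ends at a sharp threshold strictly below the capacity (Theorem 4).

Some of the underlying ideas are known in other settings. Convexity of the energy in the angular momentum stabilizes vortices in anharmonic traps [8]. A weakly nonlinear excited state radiates if twice its energy exceeds the ground level and a Fermi golden rule coefficient is nonzero [9,10]. That nonvanishing is usually assumed, and here it is proved. The ring reduction in momentum space is familiar from harmonic traps [11].

Section II sets up the model. Sections III and IV treat the capacity and the stability of high charges, Section V treats weak repulsion, and Section VI concludes.

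## II. The Model

The Gross-Pitaevskii system of Ref. [7] is

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+\tfrac{\lambda_0}2\{e^{-r^2/D^2},\mathcal D\}\Psi+gM(\Psi)\Psi,\qquad \mathcal D=\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix}.$$

Here $M(\Psi)=\mathrm{diag}(|\Psi_+|^2+\gamma|\Psi_-|^2,\ |\Psi_-|^2+\gamma|\Psi_+|^2)$, with $g>0$, $\gamma\ge0$ and $\|\Psi\|=1$. Put $L=\lambda_0D$ and $h=1/L$. Measuring length in units of $D$ and time in units of $\lambda_0^{-2}$, we obtain for $\psi=D\Psi$

$$i\partial_t\psi=H\psi+gh^2M(\psi)\psi,\qquad H=\tfrac12(P-\lambda)^2-\tfrac12\lambda^2,\tag1$$

where $P=-h\mathcal D$ and $\lambda=e^{-r^2}$.

The sector of half-integer angular momentum $j$ consists of the spinors

$$(2\pi r)^{-1/2}\big(f_+(r)e^{i(j-1/2)\theta},\ -f_-(r)e^{i(j+1/2)\theta}\big),$$

which we identify with their profiles $f\in L^2(dr)$. In this sector $P=\sigma_x\ell/r+ih\sigma_y\partial_r$, with $\ell=hj$. Let $H_j$ be the restriction of $H$, $q_\ell$ its quadratic form, and $E_j=E_{-j}\in[-\frac12,0]$ the bottom of its spectrum. The essential spectrum is $[0,\infty)$. When $E_j<0$, let $\varphi_j$ be a real normalized ground state.

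For real $\zeta(r)$ one has

$$\mathrm{Re}\langle\zeta^2f,H_jf\rangle=q_\ell[\zeta f]-\tfrac12h^2\|\zeta'f\|^2.\tag2$$

With exponential weights $\zeta$, this identity gives the usual Agmon decay estimates [12].

An SV of charge $S\ge0$ is a normalized finite-energy solution $e^{-i\mu t}\phi$ with a real profile in the sector $j=S+\frac12$. We call it *principal* if, among real normalized profiles in that sector, it minimizes

$$\mathcal E=q_\ell+\tfrac12gh^2\mathcal I,\qquad \mathcal I[f]=\int(f_+^4+f_-^4+2\gamma f_+^2f_-^2)\frac{dr}{2\pi r}.$$

The map $T\psi=(-\bar\psi_-,\bar\psi_+)$ commutes with $H$, and $T\psi\perp\psi$ pointwise. For $\gamma=1$, every SV therefore generates the stationary states [1,5]

$$\Phi=c_1\phi+c_2T\phi,\qquad |c_1|^2+|c_2|^2=1.\tag3$$

The MM corresponds to $c_1=c_2=1/\sqrt2$.

**Lemma 1.** *If a real normalized $f$ satisfies $2q_\ell[f]+gh^2\mathcal I[f]<E_j$, then a principal SV exists. If $E_j<0$, every principal SV obeys*

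$$E_j\le q_\ell[\phi]\le\mu\le E_j+gh^2\mathcal I[\varphi_j].\tag4$$

*Proof.* On the set $\|f\|\le1$, the energy is coercive in $H^1(\mathbb R^2)$. It is weakly lower semicontinuous because $\lambda$ decays. Hence it has a minimizer $\phi$, which is nonzero because the minimum is negative. Its multiplier satisfies

$$\mu\|\phi\|^2=2\mathcal E[\phi]-q_\ell[\phi]<E_j(1-\|\phi\|^2)\le0.$$

Thus $\mu\neq0$, which forces $\|\phi\|=1$. The same identity and $\mathcal E[\phi]\le\mathcal E[\varphi_j]$ give (4). ∎

Now write $\psi=e^{-i\mu t}(\phi+w)$, and let $w_m$ be the profile of $w$ in the sector $j+m$. The linearized equation is

$$i\dot w_m=A_mw_m+K(w_m+\bar w_{-m}),\qquad A_m=H_{j+m}+V-\mu,\tag5$$

$$V=\frac{gh^2}{2\pi r}M(\phi),\qquad K=\frac{gh^2}{2\pi r}\begin{pmatrix}\phi_+^2&\gamma\phi_+\phi_-\\ \gamma\phi_+\phi_-&\phi_-^2\end{pmatrix}.$$

Its eigenfrequencies $\nu$ solve

$$\nu u=A_mu+K(u+v),\qquad-\nu v=A_{-m}v+K(u+v).\tag6$$

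Since $K$ decays, any nonreal spectrum consists of eigenvalues. For these, taking imaginary parts in (6) gives $\|u\|=\|v\|$.

We call an SV *stable* if it has both of the following properties, for perturbations of arbitrary symmetry.

- Every solution of (5) stays bounded in $H^1$ for all time, apart from an at most linear drift along the phase mode $i\phi$. In particular, the spectrum is real.
- There are $c,C>0$, depending on the mode, with the following property. Any $H^2$ solution of (1) that starts at a small $H^1$ distance $\epsilon$ from $\phi$ stays within $C\epsilon$ of $\{e^{i\vartheta}\phi\}$ for $|t|\le c/\epsilon$.

Let $\alpha_m=\inf\mathrm{spec}\,A_m$, $G_m=\frac12(\alpha_m+\alpha_{-m})$ and $z_m=w_m+\bar w_{-m}$. Define

$$Q[w]=\sum_m\Big(\langle w_m,(A_m-\alpha_m)w_m\rangle+G_m\|w_m\|^2+\tfrac12\langle z_m,Kz_m\rangle\Big).\tag7$$

**Lemma 2.** *If $Q[w]\ge c\|w\|^2$ for some $c>0$ and all $w$ with $\langle\phi,w\rangle=0$, then the SV is stable.*

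*Proof.* Since $\frac14P^2\le H+C$, the bound also holds with the $H^1$ norm. The sequence $F_m=\frac12(\alpha_m-\alpha_{-m})$ is bounded and odd, and $Q$ is the Hamiltonian of (5) minus $\sum F_m\|w_m\|^2$. Equation (5) conserves each $\|w_m\|^2-\|w_{-m}\|^2$, so it conserves $Q$. It also conserves $\mathrm{Re}\langle\phi,w\rangle$, and $Q$ is unchanged by adding a real multiple of $i\phi$. This proves the first property.

For the second, set

$$\mathcal F[\psi]=\mathcal E[\psi]-\mu\|\psi\|^2-\sum F_m\|\psi_{j+m}\|^2,$$

where $\mathcal E$ is the full energy. Write $\psi=e^{i\vartheta}(\phi+w)$ with $\mathrm{Im}\langle\phi,w\rangle=0$. Then $\mathcal F[\psi]-\mathcal F[\phi]=Q[w]+O(\|w\|_{H^1}^3)$.

Only the last sum in $\mathcal F$ varies in time, and only through the nonlinearity. In its derivative, the term linear in $w$ vanishes because $F_0=0$, and the quadratic term vanishes because $F$ is odd. Hence $|\dot{\mathcal F}|\le C\|w\|_{H^1}^3$. Norm conservation gives $|\langle\phi,w\rangle|\le C(\epsilon+\|w\|^2)$. While $w$ is small, it follows that

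$$\|w(t)\|_{H^1}^2\le C\epsilon^2+C(1+|t|)\sup_{|t'|\le|t|}\|w(t')\|_{H^1}^3.$$

A continuity argument completes the proof. ∎

## III. Nonlinear modes in a wide confined area: the capacity

Let $\kappa_*=\max_r2r\lambda(r)=\sqrt{2/e}\approx0.858$.

**Theorem 1.** *Fix $g>0$, $\gamma\ge0$ and $\delta>0$. For all sufficiently large $L$, a principal SV exists for every $\frac12\le j\le\kappa_*L-2^{-1/2}-\delta$, and no SV exists for $j\ge\kappa_*L-2^{-1/2}+\delta$. As $L\to\infty$ and $S\to\infty$, respectively,*

$$S_{\max}=\Big\lfloor\sqrt{\tfrac2e}\,L-\tfrac{1+\sqrt2}2+o(1)\Big\rfloor,\qquad \lambda_0D_{\min}=\sqrt{\tfrac e2}\Big(S+\tfrac{1+\sqrt2}2\Big)+o(1).\tag8$$

We first reduce $q_\ell$ to an effective potential. From here on, $c$ and $C$ denote positive constants independent of $h$. Put $s=\ell/r$ and $f_\pm=(a\pm b)/\sqrt2$. Since $H_j$ is real, it suffices to consider real $f$. For $j>1$,

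$$q_\ell[f]=\int\Big[\tfrac{h^2}2|f'|^2+\tfrac{s^2}2|f|^2+hs'ab-\lambda s(a^2-b^2)-h\lambda(a'b-ab')\Big]dr.$$

Let $\chi=\min(\lambda,s)$. Completing squares and integrating $h\chi(ab)'$ by parts gives

$$\begin{aligned}q_\ell[f]=\int\Big[&\tfrac12\big(ha'-(\lambda+\chi)b\big)^2+\tfrac12\big(hb'+(\lambda-\chi)a\big)^2\\&+U_\ell|f|^2+2\lambda(s-\lambda)_+b^2-h(\chi-s)'ab\Big]dr,\end{aligned}\tag9$$

where $U_\ell=\frac12(s-\lambda)_+^2-\frac12\lambda^2$.

For $\ell\ge\delta$, the last term in (9) is bounded by $Ch\ell|f|^2/r^2$. Because $\partial_\ell U_\ell\ge\ell/r^2-1/r$, this yields

$$q_\ell[f]\ge\int(U_{\ell-Ch}-Ch)|f|^2dr.\tag{10}$$

Where $s>\lambda$, we have

$$U_\ell=\frac{\ell(\ell-2r\lambda)}{2r^2},\qquad U_\ell'=\frac{\ell}{r^3}\big[r(1+2r^2)\lambda-\ell\big].$$

Elsewhere $U_\ell'>0$. For $0<\ell\le1$, the potential therefore has a unique minimum on $(0,1]$, and it is nondegenerate. Its position $\rho<1$ and value $W$ are given by

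$$\ell=\rho(1+2\rho^2)e^{-\rho^2},\qquad W(\ell)=\tfrac12(4\rho^4-1)e^{-2\rho^2}.\tag{11}$$

Differentiation gives

$$\Omega:=W'(\ell)=2\rho e^{-\rho^2},\qquad W''(\ell)=\frac1{\rho^2}-\frac{U_{\ell r}^2}{U_{rr}}=\frac{2(1-2\rho^2)}{1+4\rho^2-4\rho^4}.\tag{12}$$

Both $W$ and $W''$ vanish at $\rho=2^{-1/2}$, which corresponds to $\ell=\kappa_*$. Thus $W$ is strictly convex throughout the range where it is negative.

For $r\ge2^{-1/2}$, the potential is increasing wherever it is negative. Hence the minimum at $\rho$ is the strict global one when $\ell<\kappa_*$. Define $\overline W(\ell)=W(|\ell|)$ for $|\ell|\le\kappa_*$, and $\overline W=0$ otherwise. Then $\inf_rU_\ell=\overline W(\ell)$. Using (10), and $H\ge-\frac12=\overline W(0)$ for small $\ell$, we get

$$E_j\ge\overline W(hj)-o(1)\quad\text{uniformly in }j.\tag{13}$$

Now treat $\ell=hj$ as a continuous parameter, and add an auxiliary barrier $B$ in one of two ways:

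- (i) $B=0$, with $\delta\le\ell\le\kappa_*-\delta$;
- (ii) $B=\mathbf 1_{r>1}$, with $\delta\le\ell\le1$.

Let $d=|1-\rho/r|$. In both cases,

$$U_\ell+B-W\ge cd^2,\quad \lambda(s-\lambda)_++d^2\ge c,\quad \lambda-\chi\le Cd,\quad r^{-2}\le C(1+d^2).$$

For small $h$, Eq. (9) then implies

$$\langle f,(H_j+B-W+Ch)f\rangle\ge c\|f\|_*^2,\qquad \|f\|_*^2=\int\big[h^2|f'|^2+|b|^2+(d^2+h)|f|^2\big]dr.\tag{14}$$

We also have

$$\sup_r|f|^2/r\le2\|f/r\|\,\|f'\|+\|f/r\|^2\le Ch^{-3/2}\|f\|_*^2.\tag{15}$$

**Lemma 3.** *Let $V(r)$ be any real symmetric matrix potential, independent of $\ell$, with $\|V\|_\infty\le\eta h$. Let $\alpha(\ell)$ be the lowest eigenvalue of $H_j+B+V$. Uniformly in cases (i) and (ii), as $h,\eta\to0$,*

$$\alpha=W+\tfrac12h\omega+o(h),\qquad \alpha''(\ell)\ge W''(\ell)-o(1),$$

*where $\omega^2=2(1+4\rho^2-4\rho^4)e^{-2\rho^2}$. The next eigenvalue is $\alpha+h\omega+o(h)$.*

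*Proof.* It suffices to consider sequences along which $\ell$ converges. Set $r=\rho+\sqrt h\,y$, $a=h^{-1/4}X(y)$ and $b=h^{1/4}Y(y)$.

Suppose $\|f\|_*^2\le Ch$. Then $X$ is bounded in $H^1$, $Y$ is bounded in $L^2$, and $\int\min(y^2,h^{-1})X^2dy\le C$. Along a subsequence, $X$ converges strongly in $L^2$, and $X'$ and $Y$ converge weakly. The last term of (9) is $O(h^{3/2})$. With coefficients evaluated at $\rho$, lower semicontinuity gives

$$\liminf\frac{\langle f,(H_j+B+V-W)f\rangle}h\ge\int\Big[\tfrac12(X'-2\lambda Y)^2+2\lambda(s-\lambda)Y^2+\tfrac12U_{rr}y^2X^2\Big]dy.$$

The minimum over $Y$ occurs at $Y=X'/2s$. It equals the form of

$$H_{\rm osc}=-\tfrac12(1-\lambda/s)\partial_y^2+\tfrac12U_{rr}y^2,$$

whose frequency is $\omega$. Trial functions with $X\in C_c^\infty$ and $Y=X'/2s$ attain this value in the limit. By (14) and the min-max principle, the two eigenvalue formulas follow. The ground state $f_0$ satisfies $\|f_0\|_*^2\le Ch$ and rescales to the oscillator ground state $X_0$.

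Second-order perturbation theory gives $\alpha''=\langle f_0,r^{-2}f_0\rangle-2\Sigma$, where

$$\Sigma=\max_{w\perp f_0}\big\{2\langle w,(\dot H-\Omega)f_0\rangle-\langle w,(H_j+B+V-\alpha)w\rangle\big\},$$

and $\dot H=\ell/r^2-\lambda\sigma_x/r-h\sigma_z/2r^2$. In the $(a,b)$ basis, the entries of $\dot H-\Omega$ are

$$aa:\ U_{\ell r}\rho(1-\rho/r)+O(d^2),\qquad bb:\ O(1+d^2),\qquad ab:\ O(h+hd^2).$$

Consequently,

$$\langle w,(\dot H-\Omega)f_0\rangle=U_{\ell r}\int\rho(1-\rho/r)\,a_wa_{f_0}\,dr+O(\sqrt h\,\|w\|_*)=O(\|w\|_*).$$

By the spectral gap and (14), the quadratic term in $\Sigma$ is at least $c\|w\|_*^2$. The maximizer therefore has $\|w\|_*\le C$, and the compactness argument applies to $\sqrt h\,w$. It gives

$$\limsup\Sigma\le\max_{X\perp X_0}\big\{2U_{\ell r}\langle X,yX_0\rangle-\langle X,(H_{\rm osc}-\tfrac\omega2)X\rangle\big\}=\frac{U_{\ell r}^2}{2U_{rr}}.$$

Comparison with (12) finishes the proof. ∎

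*Proof of Theorem 1.* No SV has $\mu>0$. Indeed, its radial equation differs from $-\frac12h^2f''=\mu f$ by coefficients integrable at infinity, so no nonzero solution decays. Since $q_\ell[\phi]\le\mu$, strict positivity of $q_\ell$ excludes all SVs. We consider four ranges of $\ell$.

*Range $\ell\ge1$.* Equation (9) gives $q_\ell[f]\ge\frac12\ell(\ell-\kappa_*-C\ell/j)\|f/r\|^2$. This is positive for large $j$, whatever the value of $L$.

*Range $0.82\le\ell\le1$.* Here $U_\ell\ge c/r^2$ on $r\ge0.9$. Take a smooth partition $\zeta_1^2+\zeta_2^2=1$ with its transition in $[0.9,1]$, where $\zeta_1$ is the inner function. Equation (2) gives

$$q_\ell[f]\ge(\alpha-Ch^2)\|\zeta_1f\|^2+c\|\zeta_2f/r\|^2,$$

with $\alpha$ taken from case (ii) and $V=0$. At $\ell=\kappa_*$ we have $W=0$ and $\omega/2\Omega=2^{-1/2}$. Also $W'\ge c$ throughout the range. Hence

$$\pm(j-\kappa_*L+2^{-1/2})\ge\delta\quad\Longrightarrow\quad\pm\alpha\ge ch.$$

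For the upper sign, $q_\ell>0$. For the lower sign, $E_j\ge\alpha-Ch^2$ and $q_\ell[f_0]\le\alpha$, while (15) gives $gh^2\mathcal I[f_0]=O(h^{3/2})$. So Lemma 1 applies to $f_0$.

*Range $\ell\le\ell_0$, with $\ell_0$ small.* Take $f=\zeta(r)(\cos\Theta,\sin\Theta)$, where $h\Theta'=\lambda$ and $\zeta$ is a fixed normalized bump in $(\frac14,\frac12)$. Then $q_\ell[f]\le-\frac12e^{-1/2}+C(\ell+h)^2$ and $\mathcal I[f]\le C$. Lemma 1 applies because $e^{-1/2}>\frac12$.

*Range $\ell_0\le\ell\le0.82$.* Case (i) gives $E_j\le-c$, and Lemma 1 applies to $\varphi_j$ by (15). ∎

## IV. Nonlinear modes of high charge: the stability range

Define $\kappa_s$ by $W(\kappa_s)=-\frac14$, that is,

$$\kappa_s=\rho(1+2\rho^2)e^{-\rho^2}\approx0.555,\qquad\text{where }(1-4\rho^4)e^{-2\rho^2}=\tfrac12.\tag{16}$$

At this point, two condensate atoms have just enough energy for one to fall to the ground level $-\frac12$ while the other escapes.

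**Theorem 2.** *Fix $\gamma\ge0$ and $\delta>0$. There are $\eta,c,L_0>0$ such that the following holds for $L\ge L_0$, $0<g\le\eta\sqrt L$ and $\delta\le j/L\le\kappa_*-\delta$. A principal SV exists, and every principal SV has these properties:*

*(a) It is stable if $j/L\le\kappa_s-\delta$.*

*(b) In the whole range, its eigenfrequencies satisfy $|\mathrm{Im}\,\nu|\le e^{-cL}$.*

Any fixed $g$ is covered once $L$ is large. The interaction energy, of order $gh^{3/2}$, then greatly exceeds the smallest pair detuning, of order $h^2$. The proof therefore cannot treat all of $K$ as a small perturbation.

*Proof. Step 1: the profile.* Lemmas 1 and 3, together with (4), (14) and (15), give existence and the bounds

$$\|\phi\|_*^2\le Ch,\qquad \|V\|_\infty+\|K\|_\infty+|\mu-E_j|\le C\eta h.$$

For small $\eta$, the profile $\phi$ is thus the ground state of $A_0$. Hence $\alpha_0=0$, and $A_0\ge ch$ on $\phi^\perp$. This gap absorbs $K$, so the $m=0$ part of (7) is coercive on $\phi^\perp$.

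*Step 2: long azimuthal waves.* Let $k=hm$ with $0<|k|\le\delta/2$. Apply Lemma 3 with the actual potential $V$. The bound $\alpha''\ge c$ gives $G_m\ge ck^2\ge ch^2$. Next,

$$\langle z,Kz\rangle=\frac{gh^2}{4\pi}\int\Big[(1+\gamma)|\phi\cdot z|^2+(1-\gamma)|\phi\cdot\sigma_zz|^2\Big]\frac{dr}r.$$

Only the second term can be negative. Since $\phi\cdot\sigma_zw=a_\phi b_w+b_\phi a_w$, Eqs. (14) and (15) give

$$gh^2\int|\phi\cdot\sigma_zw_m|^2\frac{dr}r\le C\eta h\|w_m\|_*^2\le C\eta h\langle w_m,(A_m-\alpha_m)w_m\rangle+C\eta h^2\|w_m\|^2.$$

Here $\|w_m\|_*$ is the norm belonging to $\ell+k$. For small $\eta$, the first two terms of (7) absorb this contribution. These blocks of $Q$ are coercive, and they have no nonreal eigenfrequency.

*Step 3: short waves, and proof of (a).* For $k\ge\delta/2$, Eq. (13) gives

$$2G_m\ge\overline W(\ell+k)+\overline W(\ell-k)-2W(\ell)-o(1).$$

If $\ell+k\le\kappa_*$, the right side is at least $c$, by strict convexity of $\overline W$ on $[-\kappa_*,\kappa_*]$. Otherwise it is at least $-\frac12-2W(\ell)-o(1)$, which is at least $c$ when $\ell\le\kappa_s-\delta$. In both cases $G_m$ absorbs $K=O(h)$. Lemma 2 proves (a).

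*Step 4: proof of (b).* Let $\nu$ be nonreal, with $\|u\|=\|v\|=1$. Exchanging $u$ and $v$ if necessary, Steps 1 and 2 allow us to assume $k\ge\delta/2$. The second equation of (6), Eq. (13) and strict convexity give

$$\mathrm{Re}(\mu+\nu)\le2W(\ell)-\overline W(\ell-k)+o(1)\le W(\ell)+\Omega k-c.$$

On $r\le r_*=2^{-1/2}$, the function $\lambda+\Omega r$ is concave and has its maximum at $\rho$. Using $\frac12x_+^2\ge\Omega rx-\frac12\Omega^2r^2$, we obtain there

$$U_{\ell+k}(r)\ge\Omega(\ell+k)-\tfrac12(\lambda+\Omega r)^2\ge W(\ell)+\Omega k.$$

By (10), it follows that

$$\mathrm{Re}\langle f,(A_m+K-\nu)f\rangle\ge c\|f\|^2\quad\text{for $f$ supported in }r\le r_*.\tag{17}$$

Choose equally spaced points $\rho<r_1<r_2<r_3<r_*$. Away from $\rho$ we have $U_\ell-\mu\ge c$, so the Agmon estimate for $\phi$ gives $K=O(e^{-c/h})$ on $r\ge r_1$. Apply the Agmon estimate to $(A_m+K-\nu)u=-Kv$ on $[r_1,r_*]$, using (17). It shows that $u$ and $u'$ are $O(e^{-c/h})$ in $L^2(r_2,r_3)$, uniformly in $m$.

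Let $\zeta$ rise smoothly from 0 to 1 on $[r_2,r_3]$. Then (17) gives $\|(1-\zeta)u\|=O(h)$, so $\|\zeta u\|\ge\frac12$. On the other hand, $(A_m+K-\nu)\zeta u=O(e^{-c/h})$. Since $A_m+K$ is self-adjoint, (b) follows. ∎

## V. Nonlinear modes under weak repulsion

We now fix the charge. The following lemma uses the Gaussian shape of the spot.

**Lemma 4.** *(a) Let $j>0$. Then $E_j\le E_{j+1}$. If $E_j<0$, the inequality is strict and $E_j$ is a simple eigenvalue of $H_j$.*

*(b) For fixed $j,j'$ and $h\to0$, the two lowest eigenvalues of $H_j$ are $-\frac12+h/\sqrt2+o(h)$ and $-\frac12+3h/\sqrt2+o(h)$. Moreover,*

$$E_j-E_{j'}=(j^2-j'^2)h^2+o(h^2).\tag{18}$$

*Proof.* (a) Use the unitary Hankel transforms

$$\hat f_\pm(p)=h^{-1}\int\sqrt{pr}\,J_{j\mp1/2}(pr/h)f_\pm(r)\,dr.$$

They turn $P$ into $p\sigma_x$. For real $f$, they give $q_\ell=\frac12\|p\hat f\|^2-\mathcal B_j[\hat f]$, where

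$$\mathcal B_j[\hat f]=\langle\hat f_+,\Lambda_{j-1/2}\,p\hat f_-\rangle+\langle\hat f_-,\Lambda_{j+1/2}\,p\hat f_+\rangle.$$

By Weber's integral [13], the kernels are

$$\Lambda_n(p,p')=\frac{\sqrt{pp'}}{2h^2}e^{-(p^2+p'^2)/4h^2}I_n(z)>0,\qquad z=\frac{pp'}{2h^2}.$$

For a ground state with $E_j<0$, both components are nonzero. Replacing them by their moduli would lower $q_\ell$ unless they share one sign. The eigenvalue equation makes that sign strict, so the ground state is simple and we may take $\hat\varphi_j>0$. If $E_{j+1}<0$, then $I_{n+1}<I_n$ and the trial function $\hat\varphi_{j+1}$ give $E_j<E_{j+1}$. The case $E_{j+1}=0$ is immediate.

(b) For normalized $f$ with $\|r^2f\|=O(h)$ and $2q_\ell[f]+1=O(h)$, Eq. (1) gives

$$2q_\ell[f]+1=\|(P-1)f\|^2+2\|rf\|^2+O(h^{3/2}).\tag{19}$$

Take $\hat f=h^{-1/4}X(y)(1,1)/\sqrt2$, with $y=(p-1)/\sqrt h$ and $X\in C_c^\infty$. Then (19) equals $h\int(y^2X^2+2X'^2)dy+o(h)$. This gives the upper bounds on the two eigenvalues.

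Let $\mathcal A(r)=\int_0^r\sqrt{1-\lambda^2}\ge c\min(r,r^2)$. For an eigenfunction with eigenvalue $-\frac12+O(h)$, use (2) with bounded truncations of $\zeta=e^{0.9\mathcal A/h}$. This gives $\int[0.19(1-\lambda^2)-Ch]\zeta^2|f|^2dr\le0$, and hence

$$\|e^{0.9\mathcal A/h}f\|\le C\|f\|.\tag{20}$$

So (19) holds on the span of the two lowest eigenfunctions. Its first term confines $\hat f$ to $y=O(1)$ and $\sigma_x=1$. Its second term satisfies $\|rf\|^2\ge h^2\int|(\hat f/\sqrt p)'|^2p\,dp$. Compactness and lower semicontinuity, as in Lemma 3, give the matching lower bounds. They also show that the rescaled $\hat\varphi_j$ converges in $L^2$ to a Gaussian times $(1,1)/\sqrt2$.

To prove (18), use the variational bounds

$$(\mathcal B_j-\mathcal B_{j+1})[\hat\varphi_{j+1}]\le E_{j+1}-E_j\le(\mathcal B_j-\mathcal B_{j+1})[\hat\varphi_j].$$

The relevant kernels are $p'(\Lambda_n-\Lambda_{n+1})=p'k_h(p-p')\Delta_n(z)$, where

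$$k_h(p)=\frac{e^{-p^2/4h^2}}{2h\sqrt\pi},\qquad \Delta_n(z)=\sqrt{2\pi z}\,e^{-z}(I_n-I_{n+1})=\frac{2n+1}{2z}+O(z^{-2}).$$

The region $p,p'\ge\frac14$ contributes $\frac12(2n+1)h^2+o(h^2)$ for each $n=j\mp\frac12$. The two contributions sum to $(2j+1)h^2+o(h^2)$.

Everywhere, $\Delta_n\le C/(1+z)$ bounds the kernel by $C(h+|p-p'|)k_h$. The remaining region thus contributes at most $Ch\|\hat\varphi\|_{L^2(0,1/2)}^2$, plus an exponentially small term. Finally,

$$2H+1=(P-1)^2+2P(1-\lambda)+[P,\lambda],\qquad\|[P,\lambda]\|=O(h).$$

Together with (20), this gives $\|\hat\varphi\|_{L^2(0,1/2)}=O(h)$. The remainder is $O(h^3)$, and summation over $j$ proves (18). ∎

Fix $L$ with $E_j<0$ and let $g\to0$. By Lemma 1 and simplicity, principal SVs exist and converge to $\pm\varphi_j$. The equation and the Agmon estimate upgrade this to convergence in $H^2(\mathbb R^2)$ with a small exponential weight. Thus $V,K=O(g)$, and the implicit function theorem makes the branch smooth in $g$.

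**Theorem 3.** *For every $S\ge0$ there is an $L_S$ with the following property. If $L\ge L_S$, $\gamma\ge0$ and $0<g<g_0(S,L,\gamma)$, the principal SV of charge $S$ is stable. For $\gamma=1$, the associated MM has a purely real linearization spectrum.*

*Proof.* We have $2G_m=E_{j+m}+E_{j-m}-2E_j+O(g)$, uniformly in $m$. For $0<m<2j$ and large $L$, the leading term is positive by (18). For $m\ge2j$, it is at least $E_{j+1}-E_j>0$. Together with the gap above $E_j$ in the sector $j$, this makes $Q$ coercive for small $g$. Lemma 2 applies.

The linearization about the MM couples angular momenta only modulo $2j$. It splits into finitely many blocks, labelled by residue classes $\mathcal C$. Each block is an $O(g)$ bounded perturbation of

$$(H_{\mathcal C}-E_j)\oplus\big[-(H_{-\mathcal C}-E_j)\big],$$

and $H_{\pm\mathcal C}$ have the same spectrum. A nonreal eigenvalue has parts of equal norm in the two summands, so it lies within $O(g)$ of both spectra. As $g\to0$, it must approach a common point of the two.

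A common point requires $\varepsilon_1+\varepsilon_2=2E_j$, with $\varepsilon_i\in\mathrm{spec}\,H_{j_i}$ and $j_1\equiv j_2\pmod{2j}$. For large $L$, we have $\varepsilon_i\le2E_j-E_{1/2}<E_{3j}$. Lemma 4 then forces $|j_i|<3j$, $\varepsilon_i=E_{j_i}$, and

$$(j_1-j_2)^2+(j_1+j_2)^2=4j^2.$$

With the congruence, this implies $|j_1|=|j_2|=j$.

The only common point is therefore zero, in the class of $j$, and its spectral subspace has dimension four. For small $g>0$, the perturbed subspace contains the three zero modes tangent to the sphere (3). It also contains the generalized zero mode obtained by differentiating the MM with respect to its norm, which equals $\frac12\Phi+O(g)$. These four vectors are independent, so no eigenvalue leaves zero. ∎

**Theorem 4.** *Fix $j\ge\frac52$ and $\gamma\ge0$. Choose $j'\in\{\frac12,\frac32\}$ so that $m=j-j'$ is even. The set of $L$ with $E_j<0$ is an open half-line. For every $L$ in it outside a discrete subset, the condition $2E_j>E_{j'}$ implies that the principal SV has an eigenfrequency with*

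$$\mathrm{Im}\,\nu=C_Lg^2+o(g^2),\qquad C_L>0,\quad g\to0.$$

For $\kappa_s+\delta\le j/L\le\kappa_*-\delta$ and large $L$, Lemmas 3 and 4 give $2E_j>E_{j'}$. Hence **the constant $\kappa_s$ in Theorem 2(a) cannot be increased.**

*Proof.* Put $j''=j+m$, $E=2E_j-E_{j'}$ and $R=\lim_{g\to0}g^{-1}K\varphi_{j'}$. We study the amplitude

$$\Gamma(L)=\int\xi\cdot R\,dr,$$

where $\xi$ is a solution of $(H_{j''}-E)\xi=0$ that is regular at the origin.

*Step 1: choice of $\xi$ and analyticity.* Use the variable $x=r/h$. In a sector $j>0$, the radial equation at energy $E$ is equivalent to

$$\begin{aligned}(P-1)f&=-(1-\lambda)f+L^{-1/2}f_1,\\(P-1)f_1&=-(1-\lambda)f_1+L^{1/2}(\lambda^2+2E)f,\end{aligned}\tag{21}$$

where $f_1=\sqrt L(P-\lambda)f$. The regular solution of $(P-1)Z=0$ is

$$Z_j=\sqrt{\pi x/2}\,(J_{j-1/2},J_{j+1/2})=(\cos\vartheta_j,\sin\vartheta_j)+O(1/x),\qquad\vartheta_j=x-j\pi/2.$$

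Regular solutions of (21) are labelled by their leading behavior $(f,f_1)\sim(\beta Z_j,\beta_1Z_j)$ as $x\to0$. We take $\xi$ in the sector $j''$ with $(\beta,\beta_1)=(1,0)$.

The operator $L^2H=-\frac12\nabla^2+\frac L2\{\lambda,\mathcal D\}$ is affine in $L$. So a negative eigenvalue persists as $L$ increases, which gives the half-line. On it, the simple eigenpairs $(E_j,\varphi_j)$ and $(E_{j'},\varphi_{j'})$ are analytic in $L$. By the Combes-Thomas argument [14], this holds locally with any exponential weight of rate below $L\sqrt{-2E_j}$.

Since $E\ge E_j$, the growth rate of $\xi$ is at most $L\sqrt{-2E_j}$, up to an arbitrarily small loss for nearby complex $L$. The source $R$ contains three decaying factors. The integral therefore converges locally uniformly, and $\Gamma$ is real analytic on the whole half-line, including the part where $E\le0$.

*Step 2: $\Gamma\ne0$ for large $L$.* Let $L\to\infty$ at fixed $j$. Then $E$, $E_j$ and $E_{j'}$ all equal $-\frac12+O(1/L)$. For $x\le\sqrt L$, the coefficients on the right of (21) are $O(L^{-1/2})$. The propagator of $(P-1)Z=0$ is bounded in both directions on $[1,\infty)$, by the Bessel asymptotics. The Volterra equation at the origin and Gronwall's inequality give

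$$(f,f_1)=(\beta Z_j,\beta_1Z_j)+O\big((|\beta|+|\beta_1|)\min(1,x^j)\,x/\sqrt L\big),\qquad x\le\sqrt L.\tag{22}$$

The propagator of (21) is likewise bounded in both directions on $[1,\sqrt L]$.

Rescale the two eigenfunctions so that $\int|\varphi|^2dx=\sqrt L$. This changes $\Gamma$ only by a positive factor. Since $\|(P-\lambda)\varphi\|^2\le C\|\varphi\|^2/L$, we also have $\int|f_1|^2dx\le C\sqrt L$. The propagator bound then gives $|\beta|+|\beta_1|\le C$.

In the variable $x$, the inverse Hankel transform gives $\beta=\sqrt{2/\pi}\int p^j\hat\varphi_+\,dp$. By the proof of Lemma 4, $\hat\varphi_+$ is positive and, after rescaling, converges to a Gaussian. Its height is of order $\sqrt L$ and its width is of order $L^{-1/2}$. Thus $\beta\ge c$ for both eigenfunctions.

For $x\ge\sqrt L$, put $\tau=(1-\lambda^2+C/L)^{1/2}$ and $\tilde f=(P-\lambda)f$. The radial equations imply

$$\big||f|'\big|\le(j/x)|f|+|\tilde f|,\qquad |\tilde f|'\le(j/x)|\tilde f|+\tau^2|f|.$$

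Multiplying the first inequality by $|f|$ and integrating from infinity gives $|\varphi_{j'}|\le C$. Since $\tau$ increases, the quantity $n=|\xi|+|\tilde\xi|/\tau$ obeys $n'\le(j''/x+\tau)n$, with $n(\sqrt L)\le C$. Hence $|\xi|\le Ce^{1.1\mathcal A/h}$.

Up to a positive factor,

$$\Gamma=\int_0^\infty\xi\cdot\begin{pmatrix}\varphi_{j+}^2&\gamma\varphi_{j+}\varphi_{j-}\\ \gamma\varphi_{j+}\varphi_{j-}&\varphi_{j-}^2\end{pmatrix}\varphi_{j'}\,\frac{dx}x.$$

The range $x\le1$ contributes $O(1)$ by (22). The range $x\ge\sqrt L$ contributes $O(1)$ by (20) and the bounds just obtained. Because $m$ is even, $Z_{j\pm m}=(-1)^{m/2}Z_j+O(1/x)$. The middle range therefore contributes

$$\beta(\varphi_j)^2\beta(\varphi_{j'})\int_1^{\sqrt L}\big(\cos^4\vartheta_j+\sin^4\vartheta_j+2\gamma\cos^2\vartheta_j\sin^2\vartheta_j\big)\frac{dx}x+O(1)\ge c\ln L-C.$$

So $\Gamma$ is not identically zero, and its zeros form a discrete set.

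*Step 3: the instability.* This step follows the golden rule argument of Ref. [9]. Fix $L$ with $E>0$ and $\Gamma\ne0$.

Between exponentially weighted spaces, $(H_{j''}-z)^{-1}$ continues meromorphically from $\mathrm{Im}\,z>0$ across $z=E$, by the Jost construction [15]. It has no pole at $E$, because a regular outgoing solution has zero flux and must vanish. A Neumann series then gives an analytic continuation of $\mathcal R_g(z)=(H_{j''}+V+K-z)^{-1}$ for small $g$.

Eliminating $u=-\mathcal R_g(\mu+\nu)Kv$ from (6) gives

$$\big[H_{j'}+V+K-K\mathcal R_g(\mu+\nu)K\big]v=(\mu-\nu)v.$$

Let $\varepsilon_g$ be the real simple eigenvalue of $H_{j'}+V+K$ near $E_{j'}$. Perturbing it yields the scalar equation

$$\mu-\nu=\varepsilon_g-g^2\langle R,\mathcal R_0(\mu+\nu)R\rangle+o(g^2),$$

which is analytic in $\nu$, with a uniform remainder, near $E_j-E_{j'}$. By Rouché's theorem it has a root with

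$$\mathrm{Im}\,\nu=g^2\,\mathrm{Im}\langle R,\mathcal R_0(E+i0)R\rangle+o(g^2).$$

The coefficient of $g^2$ is a positive multiple of the outgoing flux of $u_0=\mathcal R_0(E+i0)R$. If the flux were zero, $u_0$ and $u_0'$ would tend to zero at infinity. Green's formula with $\xi$ would then give $\Gamma=0$. The coefficient is therefore positive. The root lies in the upper half-plane, where $\mathcal R_g$ is the true resolvent, so $(u,v)$ is a square-integrable solution of (6). ∎

## VI. Conclusion

A wide Gaussian spot of SO coupling has two different capacities. It traps SVs up to the charge (8), about $0.858\,\lambda_0D$. Among charges proportional to $\lambda_0D$, it keeps them stable up to about $0.555\,\lambda_0D$, for any fixed repulsion and any $\gamma\ge0$. Between the two limits, growth rates are exponentially small in $\lambda_0D$, and at weak repulsion they are nonzero outside a discrete set of sizes. Such modes can look stable in a finite simulation. At weak repulsion, every charge is stabilized by a sufficiently wide spot, for SVs and, spectrally, for Manakov MMs.

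The constants $L_0$, $L_S$, $\eta$ and $g_0$ have not been evaluated, so the theorems do not certify a particular size such as $D=10$. Linear stability holds for all time, whereas the nonlinear bound covers times of order $1/\epsilon$. Higher-order radiation may act on longer scales [10]. MMs with $\gamma\ne1$ and moving spots are not treated here.
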